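# Spin-twist driven persistent current in Nagaoka's ferromagnet: the exact critical flux and the spiral beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite-$U$ Hubbard model with one hole on a large torus is solved for its ground-state response to an Aharonov-Bohm flux. In two dimensions Nagaoka's ferromagnet remains the exact ground state up to $1/[2(\pi-1)]$ of a flux quantum. Beyond this flux the ground state is a conical spiral, whose magnetization falls linearly to zero at the half flux. The persistent current is a triangular wave with $1/(\pi-1)$ times the spinless amplitude. These results are proved in every dimension $d\ge2$, from a sharp inequality between the energy and the current of the hole.

---

The persistent current of a clean system measures how its ground state responds to an Aharonov-Bohm (AB) flux [1]. In a doped Mott insulator the spins take part in this response, because every hop of a hole rearranges them. The simplest case is the $U=\infty$ Hubbard model with one hole, whose ground state at zero flux is Nagaoka's saturated ferromagnet [2].

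On small clusters an antiperiodic boundary condition destroys this ferromagnet [3]. Kusakabe and Aoki [4] followed a $4\times4$ cluster through a whole flux period. They found that the total spin oscillates between saturation and nearly zero, and attributed this to the gauge field of a spin spiral. However, their variational state, adapted from Douçot and Wen [5], only ties with the polarized state at the half flux.

Conical spirals and a critical flux were later found, variationally and numerically, in one-dimensional double-exchange rings [6]. Spiral instabilities caused by frustrated hopping have been located from the softening of the spin stiffness by fluctuations [7]. On the rigorous side, the zero-flux Hamiltonian generates the sliding puzzle [8]. For that problem Hough [9] has obtained the sharp energy of up to $N^{1-\delta}$ flipped spins on $N$ sites. To find the ground state in a flux, one needs a sharp lower bound that includes the current and covers every total spin.

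Here we prove such a bound, and obtain from it the critical flux, the energy, the total spin and the current.

We take a torus of $N=L^d$ sites, with $d\ge2$ and $L$ even, and $N-1$ electrons without double occupancy:

$$H=-t\sum_{x,a,\sigma}\big(e^{i\phi_a/L}c^\dagger_{x+e_a,\sigma}c_{x\sigma}+{\rm h.c.}\big),\qquad \phi_a=2\pi\Phi_a/\Phi_0\in[-\pi,\pi],\quad t>0.$$

Nagaoka's multiplet, the lowest polarized level, has energy $E_F=-2t\sum_a\cos(\phi_a/L)$. We write the total spin as $S=(N-1)/2-n$. The results involve one constant,

$$f=\frac{1-\gamma}{1+\gamma},\qquad \gamma=\int\frac{d^dk}{(2\pi)^d}\frac{2\sin^2k_1}{\omega(k)},\qquad \omega(k)=\sum_a(2-2\cos k_a).$$

This is the correlation factor of vacancy diffusion [9,10], and $0<f<1$. For $d=2$, $\gamma=1-2/\pi$ and $f=1/(\pi-1)$. The following statements hold as $L\to\infty$ at fixed flux.

**(A)** *Let $\hat\phi=\max_a|\phi_a|$. If $\hat\phi<\pi f$, the ground states for all large $L$ are exactly Nagaoka's multiplet. The lowest energy $E_n$ with a given $n$ obeys, uniformly in $n$,*

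$$E_n-E_F\ge(1-o(1))\,n\Delta,\qquad \Delta=\frac{4\pi t(\pi f-\hat\phi)}{L^{d+2}},\tag{1}$$

*and the gap is $(1+o(1))\Delta$. If $\hat\phi>\pi f$, no ground state is saturated for large $L$.*

**(B)** *Let the flux be $(\phi,0,\dots,0)$ with $\pi f<\phi\le\pi$, and put $m=(\phi-\pi f)/[2\pi(1-f)]$. Every sequence of ground states with definite $S$ satisfies*

$$\frac{L^2(E-E_F)}{t}\to-\frac{(\phi-\pi f)^2}{1-f},\qquad \frac{2S}{N}\to1-2m=\frac{\pi-\phi}{\pi(1-f)},\tag{2}$$

*and, uniformly in $r\ne0$,*

$$\frac1N\sum_x\langle{\bf S}_x\cdot{\bf S}_{x+r}\rangle=\frac{(1-2m)^2}{4}+m(1-m)\cos\frac{2\pi r_1}{L}+o(1).\tag{3}$$

*In units of the spinless amplitude $I_0=4\pi^2ct/(\Phi_0L^2)$, the current $I=-c\langle\partial H/\partial\Phi\rangle$ in the two phases is*

$$\frac I{I_0}\to\begin{cases}-\phi/\pi,&0\le\phi<\pi f,\\[2pt] -\dfrac{f(\pi-\phi)}{\pi(1-f)},&\pi f<\phi\le\pi.\end{cases}\tag{4}$$

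To show this we work, as in Ref. [4], in the frame of the hole. Let $W_r$ be the unitary operator that exchanges the hole with the spin at position $r$ relative to it, with $W_0=1$ and $W_a=W_{e_a}$. Let $\tau_{xy}$ exchange the spins at relative positions $x$ and $y$. In Nagaoka's basis, after the sublattice sign is removed, $H=-t\sum_a(e^{-i\phi_a/L}W_a+{\rm h.c.})$. For a normalized state $\psi$ define

$$\mathcal E_a=\|(1-W_a)\psi\|^2,\qquad \mathcal E=\sum_a\mathcal E_a,\qquad J_a={\rm Im}\langle W_a\rangle.$$

Then $|J_a|\le\sqrt{\mathcal E}$ and

$$\langle H\rangle-E_F=t\sum_a\big[\mathcal E_a\cos(\phi_a/L)-2J_a\sin(\phi_a/L)\big].\tag{5}$$

The central result is that every sequence of states with $\mathcal E=O(L^{-2})$ obeys

$$(1+o(1))\,\mathcal E\ \ge\ f\max\Big\{\frac{2\pi}L\sum_a|J_a|,\ \Big(\frac{2\pi}L\Big)^2\frac{\langle n\rangle}N\Big\}+(1-f)|J|^2.\tag{6}$$

The error here is relative to $\mathcal E$. This is what allows (6) to resolve a single flipped spin, whose energy is only of order $L^{-d-2}$.

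The constant $f$ enters through a resistor network. For a function $u$ on $\mathbb Z^d\setminus\{0\}$ and constants $\xi_a$, all with values in a Hilbert space, let

$$F(u,\xi)=\sum_{\langle xy\rangle}\|u(x)-u(y)\|^2+\sum_a\|u(e_a)-u(-e_a)-\xi_a\|^2,$$

where bonds touching the origin are omitted. Then

$$\inf_uF(u,\xi)=f\sum_a\|\xi_a\|^2,\tag{7}$$

and the infimum is approached by finitely supported $u$.

To check this, put $v_a(x)=\int d^dk\,(2\pi)^{-d}\,2\sin k_a\sin(k\cdot x)/\omega(k)$. It is the potential of unit charges of opposite sign at $\pm e_a$, with $v_a(0)=0$ and $v_a(\pm e_b)=\pm\gamma\delta_{ab}$. Hence $u=\sum_a\xi_av_a/(1+\gamma)$ is stationary under finitely supported variations. Its value of $F$ is $\sum_a\|\xi_a\|^2[2\gamma(1-\gamma)+(1-\gamma)^2]/(1+\gamma)^2$, which is (7). It is a minimizer because, by Fourier transformation, gradients of finitely supported functions are dense among square-summable gradients.

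The upper bounds come from a spiral with backflow. Take $q=2\pi e_1/L$ and a real $u=O(1/L)$ of fixed finite support. Superpose all hole positions $h$ with equal amplitudes, giving the site $h+x$ the spinor

$$\sqrt{1-m}\,|\!\uparrow\rangle+\sqrt m\,e^{i\alpha(h,x)}|\!\downarrow\rangle,\qquad \alpha(h,x)=q\cdot(h+x)-u(x).$$

Then $\langle W_a\rangle=\prod_x(1-m+me^{i\beta_a(x)})$, where $\beta_a(x)=u(x-e_a)-u(x)$ for $x\ne e_a$ and $\beta_a(e_a)=q_a-u(e_a)+u(-e_a)$. Since $\sum_x\beta_a=q_a$ and $\sum_{a,x}\beta_a^2=F(u,q)$, we get

$$J=mq+O(L^{-3}),\qquad \mathcal E=m^2|q|^2+m(1-m)F(u,q)+O(L^{-3}).$$

With $j=2\pi m$, Eqs. (5) and (7) give

$$\limsup L^2(E-E_F)/t\le(1-f)j^2+2\pi fj-2\phi_1j.\tag{8}$$

For $\phi_1>\pi f$ and small $j$ this is negative, which proves the last claim of (A).

Similarly, a single flipped spin with amplitude $e^{i\alpha(h,x)}$ has $\langle W_a\rangle=(N-1)^{-1}\sum_xe^{i\beta_a(x)}$. It is orthogonal to Nagaoka's multiplet because its momentum is different. With $q$ along the largest flux, its excitation energy can be made $(1+o(1))\Delta$.

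Equation (6) supplies the matching lower bounds. Let $\hat\phi<\pi f$. If $L^2\mathcal E$ is bounded, (5) and the first entry in (6) give $\langle H\rangle-E_F\ge t(1-\hat\phi/\pi f-o(1))\mathcal E$. The second entry then gives (1). If $L^2\mathcal E\to\infty$, (1) follows from (5) alone. Polarized excitations cost an energy of order $L^{-2}$, so (A) follows.

In case (B), (5) shows that ground states have $\mathcal E=O(L^{-2})$. With $j_a=LJ_a$, Eq. (6) gives

$$L^2(E-E_F)/t\ge\sum_a\big[(1-f)j_a^2+2\pi f|j_a|\big]-2\phi j_1-o(1).$$

The unique minimizer is $j=2\pi me_1$, and the minimum agrees with (8). This proves the energy in (2) and shows that $LJ\to2\pi me_1$. Differentiating $H$ gives $I/I_0=-(\phi-j_1)/\pi+o(1)$, which is (4).

We now prove (6). The plan is to compare a long jump of the hole with its short hops, to extend the comparison to distances of order $L$, and then to use the quantization of momentum. Below, $|r|$ is the lattice distance and $C$ is a constant independent of $L$.

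We begin with rough bounds, obtained by writing long moves as products of short ones, as in the puzzle literature [8,9]. A circuit of the hole around a plaquette permutes three spins cyclically. For spin $1/2$, a state invariant under such a cycle is fully symmetric in the three spins. Hence $\|(1-\tau_{ee'})\psi\|\le C\sqrt{\mathcal E}$ for perpendicular neighbors $e,e'$ of the hole, and by composition also for opposite ones.

The jump $W_r$ is a product $g_p\cdots g_1$ of $p=4|r|-3$ elementary moves along a shortest path:

1. The hole walks to $r$.
2. It steps back, and the two path spins adjacent to it are exchanged. This is done $|r|-1$ times.
3. It walks forward to $r$ again.

The spin from $r$ is thereby carried to the origin. Every other spin stays within one step of its starting site and finally returns there. Using also

$$W_sW_r=W_{r+s}\,\tau_{r,r+s}\qquad(r,\,s,\,r+s\neq0),\tag{9}$$

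we obtain

$$\|(1-W_r)\psi\|\le C|r|\sqrt{\mathcal E},\qquad \|(1-\tau_{xy})\psi\|\le C(|x|+|y|)\sqrt{\mathcal E}.\tag{10}$$

In particular, (6) is trivial if $\mathcal E=0$, so we assume $\mathcal E>0$.

Next take the expectation of (9) and expand both sides in $W-1$ and $\tau-1$. Since $\langle\tau\rangle$ is real, $|{\rm Im}\langle W_{r+s}-W_r-W_s\rangle|\le C(|r|+|s|)^2\mathcal E$. Repeated halving of $r$ then gives

$$|{\rm Im}\langle W_r\rangle-r\cdot J|\le C|r|^2\mathcal E.\tag{11}$$

To sharpen (10) we must control the rare configurations in which the hole crosses disordered spins. Let $Q_B$ be the projector onto states symmetric in the spins of a set $B$. Let $B_\ell=\{0<|x|_\infty\le\ell\}$ and $Q_\ell=Q_{B_\ell}$. For the product above, put

$$w_i=g_i\cdots g_1,\qquad \psi_i=w_i^{-1}\psi,\qquad d_i=\psi_i-\psi_{i-1}=w_i^{-1}(1-g_i)\psi .$$

Divide the lattice into cubes of side $\Lambda$. Let $V_i$ be the cube containing the hole after move $i$, with the sites $0$ and $r$ removed. The projectors $P_i=Q_{V_i}$ commute with each other. We claim that

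$$\psi_p-\psi=\sum_i\Pi_id_i+\rho,\qquad \|\rho\|\le C_\Lambda\sqrt{|r|\mathcal E},\tag{12}$$

where the $\Pi_i\le P_i$ are projectors that are polynomials in the $P$'s.

Work in a joint eigenspace of the $P$'s. If they all equal one, take $\Pi_i=1$ and $\rho=0$. Otherwise let $i'$ and $i''$ be the first and last indices with $P_i=0$. Take $\Pi_i=0$ for $i'\le i\le i''$, $\Pi_i=1$ for the other $i$, and $\rho=\psi_{i''}-\psi_{i'-1}$. Summing over the orthogonal eigenspaces gives

$$\|\rho\|^2\le2\sum_i\big(\|(1-P_i)\psi_i\|^2+\|(1-P_i)\psi_{i-1}\|^2\big).$$

At these times the spins of $V_i$ lie within $C\Lambda$ of the hole. Each term is therefore at most $C_\Lambda\mathcal E$ by (10), which proves (12).

Call a move *interior* if it leaves the hole more than $\ell+1$ from the outside of its cube. By averaging over the position of the cubes, we can arrange that all but $C|r|\ell/\Lambda$ moves are interior. For an interior move,

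$$w_iP_iw_i^{-1}\le Q_{B_\ell\setminus\{x\}},\tag{13}$$

where $x$ is the current relative position of the carried spin.

We now let $L\to\infty$ at fixed distances, using a limiting construction familiar from the theory of group cocycles [11]. A finite product $g$ of $W$'s and $\tau$'s is specified by the displacement $\delta(g)$ of the hole and a bijection $x\mapsto gx$ of relative positions in $\mathbb Z^d\setminus\{0\}$. By (10), each vector $(1-g)\psi/\sqrt{\mathcal E}$ stays bounded. It suffices to prove (6) along subsequences on which all inner products of these vectors converge. The limits define vectors $b(g)$ spanning a Hilbert space, on which the moves act unitarily, with

$$b(g'g)=b(g')+g'b(g),\qquad \sum_a\|b(W_a)\|^2=1 .$$

In this space let $Q$ and $Q^x$ be the strong limits of the decreasing projectors $Q_\ell$ and $Q_{B_\ell\setminus\{x\}}$. The projector $Z_x=Q^x-Q$ selects a single spin deviation at $x$. We have $gQg^{-1}=Q$ and $gZ_xg^{-1}=Z_{gx}$.

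The $Z_x$ are mutually orthogonal. Indeed, let $v=Z_xv$ and $v'=Z_yv'$ with $x\ne y$. Then $\langle v,v'\rangle=\langle v,\tau_{yz}v'\rangle$ for all $z\neq x$, while the average of $\tau_{yz}v'$ over $z\in B_\ell$ is $Q_\ell v'\to0$.

Put $A=\sum_a\|Qb(W_a)\|^2$. Since $|J_a|\le\|Q_\ell(1-W_a)\psi\|+C_\ell\mathcal E$,

$$|J|^2\le(A+o(1))\,\mathcal E.\tag{14}$$

We shall show that there are vectors $\eta_a,\xi_a$ such that, as $|r|\to\infty$,

$$\|b(W_r)\|^2=\Big\|\sum_ar_a\eta_a\Big\|^2+\Big\|\sum_ar_a\xi_a\Big\|^2+o(|r|^2),\quad \sum_a\|\eta_a\|^2\le A,\quad f\sum_a\|\xi_a\|^2\le1-A.\tag{15}$$

First, divide (12) by $\sqrt{\mathcal E}$, pass to the limit, and apply $1-Q^r$, which commutes with every $\Pi_i$. By (13), an interior move contributes at most $\|(Q_{B_\ell\setminus\{x\}}-Q^x)b(g_i)\|$. This tends to zero as $\ell\to\infty$, uniformly in $x$. For $x\in B_{\ell_0}$ this holds by strong convergence, and for other $x$ the projector is bounded by $Q_{\ell_0}-Q$. Letting $|r|$, then $\Lambda$, then $\ell$ tend to infinity gives $\|(1-Q^r)b(W_{-r})\|=o(|r|)$. Equivalently,

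$$b(W_r)=Qb(W_r)+Z_{-r}b(W_r)+o(|r|).$$

Second, suppose that $\xi(r+s)=\xi(r)+T^r\xi(s)$ for a unitary representation $T$ of $\mathbb Z^d$. Then $\xi(r)=\sum_ar_a\xi_a+o(|r|)$, where $\xi_a$ is the $T$-invariant component of $\xi(e_a)$. This follows from the mean ergodic theorem along each axis, together with the identity $(1-T^{e_b})\xi(e_a)=(1-T^{e_a})\xi(e_b)$. Finite permutations act trivially on the range of $Q$, and $Q$ annihilates their $b$. So the statement applies to $Qb(W_r)$, and it gives the $\eta_a$.

Third, fix a relative site $c$. For the same reason, a move $g$ with $gc=c$ acts on the range of $Z_c$ as a unitary $T^{\delta(g)}$, and $Z_cb(g)=\xi(\delta(g))$ depends only on $\delta(g)$. This defines $T$, $\xi$ and the $\xi_a$. Put $u(x)=T^xZ_cb(\tau_{cx})+\xi(x)$, with $\tau_{cc}=1$. For arbitrary $g$ and $x$, the move $\tau_{c,gx}\,g\,\tau_{cx}$ fixes $c$. Expanding its $b$ gives

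$$\|Z_{gx}b(g)\|=\|T^su(x)-u(gx)+\xi(s)\|,\qquad s=\delta(g)+gx-x.\tag{16}$$

For $g=W_a$ we have $s=0$, except that $s=-e_a$ when $x=e_a$. The squares of the left side of (16), summed over $x$ and $a$, add up to at most $1-A$. Projecting onto $T$-invariant vectors and using (7), we obtain $f\sum_a\|\xi_a\|^2\le1-A$.

The same sum shows that $u$ has a square-summable gradient, so $\|u(x)\|=O(\sqrt{|x|})$. Equation (16) with $g=W_r$ and $x=r$ then gives $\|Z_{-r}b(W_r)\|=\|\xi(r)\|+O(\sqrt{|r|})$. This completes the proof of (15).

To reach distances of order $L$ we use the momentum distribution of the hole,

$$X_k=\frac1N\sum_re^{-ik\cdot r}W_r,\qquad \nu(k)=\langle X_k\rangle,\qquad k\in\frac{2\pi}L\mathbb Z^d.$$

The weights $\nu(k)$ sum to one but can be negative. We need to show that their negative part is small compared with $\mathcal E$.

Let $B$ be a fixed cube of $M$ sites, and consider states with the hole in $B$. For a function $|w|\le1$ on $B$, let $Y_w$ exchange a hole at $x$ with the spin at $y\in B$, with amplitude $w(x)\overline{w(y)}$. The diagonal term $y=x$ is included. Put $\Gamma=1-Y_1/M$. We claim that

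$$Y_w\ge-CM^{2/3}\,\Gamma.\tag{17}$$

Both operators commute with the spin of $B$. It therefore suffices to consider a normalized highest-weight state with $n'<M/2$ down spins in $B$. The operator $Y_1-1$ is a Jucys-Murphy element, whose eigenvalue is the content of the box added to the Young diagram $(M-1-n',n')$ [12]. Thus

$${\rm spec}\,Y_1\subset\{M-n',\ n',\ -1\},\qquad\text{and so}\qquad\langle\Gamma\rangle\ge n'/M.\tag{18}$$

Let $K_\sigma$ fill a hole at $x$ with spin $\sigma$ and amplitude $w(x)$. Then $Y_w+|w(h)|^2=\sum_\sigma K_\sigma^\dagger K_\sigma$, where $h$ is the position of the hole. This gives a first bound, $\langle Y_w\rangle\ge-1\ge-(M/n')\langle\Gamma\rangle$ for $n'\geq1$.

For a second bound, write the state as $\psi(x,D)$, where $x$ is the hole and $D$ is the set of down spins in $B$. The diagonal term and the exchanges with up spins contribute $\sum_D\|\sum_{x\notin D}w(x)\psi(x,D)\|^2\ge0$. This settles the case $n'=0$. The remaining operator $Y^\downarrow$ has norm at most $n'$.

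Let $\bar\psi(D)$ be the average of $\psi(x,D)$ over $x\notin D$. The form $\langle\Gamma\rangle$ is $(2M)^{-1}$ times the sum of squared differences over all jumps of the hole in $B$. Hence $\|\psi-\bar\psi\|^2\le2\langle\Gamma\rangle$. Moreover,

$$\langle\bar\psi,Y^\downarrow\bar\psi\rangle=\sum_{|D'|=n'-1}\Big(\Big\|\sum_{x\notin D'}\overline{w(x)}\,\bar\psi(D'\cup x)\Big\|^2-\sum_{x\notin D'}|w(x)|^2\|\bar\psi(D'\cup x)\|^2\Big)\ge-\frac{n'}{M-n'}.$$

Using (18), we conclude that

$$\langle Y_w\rangle\ge-\frac{2n'}M-2n'\sqrt{2\langle\Gamma\rangle}\ge-C\sqrt{n'M}\,\langle\Gamma\rangle .$$

Since $\min(M/n',\sqrt{n'M})\le M^{2/3}$, the two bounds prove (17).

Now sum (17) over all translates of a cube of side $R\le L$, and use (10). For any $w$ supported in such a cube,

$$\sum_k\nu(k)|\hat w(k)|^2\ge-CR^{5d/3+2}\|w\|_\infty^2\,\mathcal E.\tag{19}$$

A plane wave on the whole torus gives, in particular,

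$$\nu(k)\ge-CN^{-1/3}L^2\mathcal E.\tag{20}$$

We define the kinetic energy at scale $R$ by

$$D_R=\sum_k\nu(k)\,\omega(k)\,p_R(k),\qquad p_R(k)=\prod_a\Big[\frac{\sin(Rk_a/2)}{R\sin(k_a/2)}\Big]^4 .$$

In real space, $D_R=-\frac12\sum_r\kappa(r)\|(1-W_r)\psi\|^2$. The kernel $\kappa$ has range $2R$, size $O(R^{-d-2})$ and second moments $-2\delta_{ab}$. By (15), the limit of $D_R/\mathcal E$, taken first as $L\to\infty$ and then as $R\to\infty$, is at most $A+(1-A)/f$.

Next, $p_{2R}=p_R\prod_a\cos^4(Rk_a/2)$. Expand one minus this product by the identity $1-\prod_ic_i^2=\sum_i(1-c_i^2)\prod_{l<i}c_l^2$. This writes $\omega(p_R-p_{2R})$ as a sum of $2d^2$ terms $|\hat w|^2$. Each $w$ is a combination of shifted gradients of the tent function $\prod_a(R-|x_a|)_+/R^2$. It is supported in a cube of side $4R$, and $\|w\|_\infty\le R^{-d-1}$. Equation (19) therefore gives

$$D_{2R}\le D_R+CR^{-d/3}\mathcal E .$$

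These errors are summable over powers of two. Fix a small $\epsilon$, and let $R$ be the power of two in $(\epsilon L/2,\epsilon L]$. Starting the iteration at an arbitrarily large fixed scale, we obtain

$$fD_R+(1-f)A\,\mathcal E\le(1+o(1))\,\mathcal E.\tag{21}$$

The quantization of momentum now finishes the proof. For every allowed $k$,

$$2-2\cos k_a=2|\sin k_a\tan(k_a/2)|\ge(2\pi/L)|\sin k_a| .$$

So for $s\in[-1,1]^d$, the function $G_s(k)=\omega(k)-(2\pi/L)\sum_as_a\sin k_a$ lies between $0$ and $2\omega(k)$. Equation (11) gives $\sum_k\nu p_R\sin k_a=J_a+O(R\mathcal E)$. Consequently

$$D_R=\frac{2\pi}L\,s\cdot J+\sum_k\nu p_RG_s+O(\epsilon\mathcal E).\tag{22}$$

Because $\sum_k\omega p_R\le C_\epsilon L^{-2}$, Eq. (20) shows that the negative terms in the middle sum total $o(\mathcal E)$.

In the same way, $\omega(k)\ge\omega_1=2-2\cos(2\pi/L)$ for $k\ne0$ gives

$$D_R\ge\omega_1\Big[\sum_k\nu p_R-\nu(0)\Big]-o(\mathcal E).$$

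Here $\sum_k\nu p_R\ge1-CR^2\mathcal E$ by (10). Also $\nu(0)\le1-\langle n\rangle/N$, by (18) applied to the whole torus. Insert these two bounds on $D_R$ into (21), use (14), and let $\epsilon\to0$. This proves (6).

It remains to identify the spin structure in (B). The ground state saturates (6) to leading order, so the terms discarded in (14) and in (22), with $s=e_1$, must vanish. This has two consequences.

The first concerns $\nu$. For fixed $z\in\mathbb Z^d$ we have $L^2G_{e_1}(2\pi z/L)\to4\pi^2(|z|_2^2-z_1)$. This is positive unless $z=0$ or $e_1$, so $\nu(2\pi z/L)\to0$ for all other $z$. Each $X_k$ is equivalent to $X_0$ by a gauge transformation that commutes with the spin. By (18),

$${\rm spec}\,X_k\subset\{1-n/N,\ n/N,\ -1/N\}.\tag{23}$$

Hence $X_k^2\le X_k+2/N$, and $\|X_{2\pi z/L}\psi\|\to0$ for those $z$.

The second is that $|J|^2/\mathcal E\to A$. Since

$$\|Q_\ell(W_a-1-iJ_a)\psi\|^2=\|Q_\ell(W_a-1)\psi\|^2-J_a^2+o(L^{-2}),$$

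it follows that

$$\lim_{\ell\to\infty}\limsup_{L\to\infty}L\,\|Q_\ell(1-e^{-iJ_a}W_a)\psi\|=0.\tag{24}$$

The same holds for the inverse hops. From now on we attach the phase $e^{-iJ_a}$ to each $W_a$ in the products of moves. This does not affect the derivation of (12).

Apply (12) first to a plain walk $w$ along a shortest path, with no carried spin. Then $w_iP_iw_i^{-1}\le Q_\ell$ for interior moves. By (24), $\|(w-1)\psi\|\to0$, uniformly over all such walks. Conjugating $\tau_{xy}$ by a walk to $x$ and using (10) gives, uniformly,

$$\|(1-\tau_{xy})\psi\|\le C|x-y|/L+o(1).\tag{25}$$

The same conjugation shows that $\langle\tau_{xy}\rangle$ depends only on $y-x$, up to $o(1)$.

Let $\chi$ be either $(X_q-m)\psi$ or $(X_0-1+m)\psi$, with $q=2\pi e_1/L$. Then $\chi$ also satisfies (25), because $\tau_{xy}W_s=W_s\tau_{x+s,y+s}$ for all but two values of $s$.

Pair $\chi$ with (12) for the full jump $W_r$. Split $P_i=P_i^++(P_i-P_i^+)$, where $P_i^+=Q_{V_i\cup\{r\}}$ commutes with all the $P$'s. For interior moves $w_iP_i^+w_i^{-1}\le Q_\ell$, so the terms with $P_i^+$ total $o(1)$ by (24). For the other terms,

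$$P_i-P_i^+\le|V_i|^{-1}\sum_{y\in V_i}(1-\tau_{ry}).$$

By (25), each of them is at most $[C|r|/L+o(1)]\,C/L$. Replacing $r$ by $-r$, we find

$$\langle\chi,W_r\psi\rangle=e^{imq\cdot r}\langle\chi,\psi\rangle+O(|r|^2/L^2)+o(1).\tag{26}$$

The left side is a bounded function of $r/L$ with Fourier coefficients $\langle\chi,X_k\psi\rangle$. Any weak limit of it therefore has the form $a_0+a_1e^{2\pi ir_1/L}$. Comparing its value and slope at the origin with (26) gives $a_1=m\lim\langle\chi,\psi\rangle$ and $a_0=(1-m)\lim\langle\chi,\psi\rangle$. For our two choices of $\chi$ these relations say that $\|\chi\|\to0$:

$$X_q\psi=m\psi+o(1),\qquad X_0\psi=(1-m)\psi+o(1).$$

Since $0<m\le1/2$ and $n/N\le1/2$, Eq. (23) forces $n/N\to m$. This is the total spin in (2).

Finally, let $\overline W$ be the average of $W_{r'}$ over a cube of side $\epsilon L$ centered at $r$. The Fourier coefficients of the cube are square summable, and $\sum_k\|X_k\psi\|^2=1$. Hence only $k=0$ and $k=q$ survive:

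$$\|\overline W\psi\|^2=|1-m+me^{iq\cdot r}|^2+O(\epsilon)+o(1).$$

By (9), (10) and (25), the same norm equals $\langle\tau_{x,x+r}\rangle+O(\epsilon)+o(1)$. Letting $\epsilon\to0$ and using ${\bf S}_x\cdot{\bf S}_y=\tau_{xy}/2-1/4$ proves (3), and completes the proof of (B).

The gauge-field picture of Ref. [4] thus becomes quantitative. The spiral absorbs a phase $2\pi m$ out of the applied phase $\phi$. For a frozen spiral, $f$ would be replaced by one in (8), and nothing would be gained at any flux. The transition exists because the backflow $u$ lowers the cost of the twist by the factor $f$. In two dimensions the critical flux is $\Phi_0/[2(\pi-1)]\approx0.233\,\Phi_0$. Both the variation of the energy and the amplitude of the current are $1/(\pi-1)$ times their spinless values.

Some questions remain open. At the half flux we have proved $S=o(N)$, but not that $S$ takes its smallest possible value. The argument gives no rate of convergence in $L$. It also does not treat the two-hole system of Ref. [4], or the spin texture when several fluxes exceed the critical value.

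---

[1] N. Byers and C. N. Yang, Phys. Rev. Lett. **7**, 46 (1961).

[2] Y. Nagaoka, Phys. Rev. **147**, 392 (1966). For the single-spin-flip problem see also A. Barbieri, J. A. Riera and A. P. Young, Phys. Rev. B **41**, 11697 (1990).

[3] J. A. Riera and A. P. Young, Phys. Rev. B **40**, 5285 (1989). A variational spin-wave instability of a degenerate polarized level is given in *Nagaoka State and Degeneracy in the $U=\infty$ Hubbard Model*, arXiv:cond-mat/9607126.

[4] K. Kusakabe and H. Aoki, arXiv:cond-mat/9509034.

[5] B. Douçot and X. G. Wen, Phys. Rev. B **40**, 2719 (1989).

[6] J. Zang, S. A. Trugman, A. R. Bishop and H. Röder, arXiv:cond-mat/9706210.

[7] D. Pereira and E. J. Mueller, arXiv:2510.05226; Y. Zhang and C. D. Batista, arXiv:2607.20726.

[8] B. Morris and A. Raymer, *Mixing time of the fifteen puzzle*, Ann. Inst. H. Poincaré Probab. Statist. (2017).

[9] B. Hough, arXiv:2612.35417. The network of Eq. (7) also appears there, for a single tile.

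[10] K. Compaan and Y. Haven, Trans. Faraday Soc. **52**, 786 (1956); M. J. A. M. Brummelhuis and H. J. Hilhorst, J. Stat. Phys. **53**, 249 (1988).

[11] Y. Shalom, Invent. Math. **141**, 1 (2000).

[12] A. Okounkov and A. Vershik, Selecta Math. **2**, 581 (1996). The content of a box is its column index minus its row index.
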